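\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[The optimal rate for the Evans--Spruck approximation]
{The optimal convergence rate for the Evans--Spruck approximation of mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
The Evans--Spruck regularization of the level set equation of mean curvature flow
is shown to converge uniformly at the rate $\ep^{2/3}$ for $C^{1,1}$ initial data.
The estimate holds through singularities and fattening, its constant does not depend
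on the dimension, and the exponent is attained by a smooth compactly supported datum.
The exponents known before were all smaller than $1/2$.
Optimal rates are also found for rougher data, and those for H\"older and Lipschitz data
are extended to anisotropic and forced flows.
\end{abstract}

\maketitle

\section{Introduction}

We determine the rate at which the approximation of Evans and Spruck \cite{ES}
converges to the level set flow by mean curvature \cite{CGG,ES}.
This approximation is the standard smooth replacement for the level set equation,
both in analysis and in computation.
Its error is therefore a part of the error of the numerical schemes built on it (see \cite{D}).
Our proof combines the nonlinear adjoint method of Evans \cite{E}
with the two-point maximum principle of Andrews \cite{A} and Brendle \cite{B}.

\subsection{Outline of the paper}
Section \ref{smcf} treats $C^{1,1}$ data, Section \ref{srough} rougher data and lower bounds,
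and Section \ref{sgen} more general flows.
Throughout, $n\ge2$ and $g:\R^n\to\R$ is bounded and uniformly continuous.

The level set equation of mean curvature flow is
\begin{equation}\label{lsf}
\left\{\begin{aligned}
u_t&=\Delta u-\frac{D^2u\,Du\cdot Du}{|Du|^2} &&\text{in }\R^n\times(0,\infty),\\
u&=g &&\text{on }\R^n\times\{0\}.
\end{aligned}\right.
\end{equation}
It is degenerate, it is undefined where $Du=0$, and it is understood in the viscosity sense.
Evans and Spruck obtained its solution as the limit, for $\ep\to0$, of the solutions of
\begin{equation}\label{reg}
\left\{\begin{aligned}
u^\ep_t&=\Delta u^\ep-\frac{D^2u^\ep Du^\ep\cdot Du^\ep}{|Du^\ep|^2+\ep^2}
&&\text{in }\R^n\times(0,\infty),\\
u^\ep&=g &&\text{on }\R^n\times\{0\}.
\end{aligned}\right.
\end{equation}

Deckelnick \cite{D} proved that, on bounded time intervals, the error is $O(\ep^\theta)$
for each $\theta<1/2$.
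Mitake \cite{M} gave a simpler proof and treated generalized mean curvature equations.
Recently Kurkinen and Liu \cite{KL} developed his argument for a class of quasilinear equations.
For \eqref{reg} they obtain all exponents below $\alpha/2$ when the solutions are
uniformly $\alpha$-H\"older continuous, $0<\alpha\le1$.
As far as we know, no better exponent has been proved for general smooth data,
and the optimal rate has remained open. Our main result is the following.

\begin{Theorem}\label{main}
Suppose that $Dg$ is Lipschitz continuous with constant $K$. Then, for all $\ep>0$ and $t\ge0$,
\[
\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^\infty}\le 6\,K^{1/3}(\ep t)^{2/3}.
\]
\end{Theorem}

Nothing is assumed about the critical points of $g$, the sign of the mean curvature,
or the singularities of the flow. The argument has three steps.

\smallskip
\textbf{Step I: A two-point estimate.}
The graph of $u^\ep/\ep$ moves by mean curvature in $\R^{n+1}$.
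Let $\nu$ be the vertical component of its unit normal.
Let $1/\mu$ be the largest radius for which the two open balls tangent to the graph
at a given point do not meet it.
Initially $\mu/\nu\le K/\ep$ (Lemma \ref{Qlem}), and $\mu$ satisfies a differential inequality
with a favourable gradient term (Proposition \ref{twopoint}).

\smallskip
\textbf{Step II: An estimate against the adjoint solution.}
Let $\sigma^\ep$ solve the adjoint of the linearization of \eqref{reg},
and let $B$ be the gradient of $\log\nu$ along the graph.
Applying the linearized operator to a convex function of $\mu/\nu$, we find (Lemma \ref{key})
\begin{equation}\label{keyintro}
\iint \frac{k|B|^4}{(|B|+k)(|B|+2k)}\,\sigma^\ep\,dx\,dt\le\frac K\ep
\qquad\text{for every }k>0.
\end{equation}

\smallskip
\textbf{Step III: Differentiation in $\ep$.}
The function $u^\ep_\ep:=\partial u^\ep/\partial\ep$ solves the linearized equation
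with a right-hand side bounded by $2|B|$.
A suitable choice of $k$ in \eqref{keyintro} gives
$|u^\ep_\ep|\le4K^{1/3}t^{2/3}\ep^{-1/3}$ (Lemma \ref{deps}), and we integrate in $\ep$.

\medskip
The two-point function of Step I is due to Andrews \cite{A}.
Andrews, Langford and McCoy \cite{ALM} showed that it gives a viscosity subsolution
of the linearized flow, which can be compared with any positive solution,
and the gradient term was found by Brendle \cite{B}.
For mean convex flows, Haslhofer and Kleiner \cite{HK} applied Andrews' estimate
to the stationary version of \eqref{reg}.
Estimating the derivative in a parameter by means of the adjoint equation goes back to \cite{E};
see also \cite{T}, and \cite{CGT} for a parameter that enters a singular nonlinear term.
The new point is \eqref{keyintro}. It uses the dissipation in the noncollapsing
inequality, and not only the pointwise bound which that inequality implies.

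\medskip
In Section \ref{srough} we consider data such that, for some $0<\alpha\le2$ and $\ell>0$,
\begin{equation}\label{zyg}
|g(x+y)-2g(x)+g(x-y)|\le \ell\,|y|^\alpha\qquad\text{for all }x,y\in\R^n .
\end{equation}
This holds for $g\in C^{0,\alpha}$ if $\alpha\le1$, and for $g\in C^{1,\alpha-1}$ if $\alpha>1$.

\begin{Theorem}\label{rough}
If \eqref{zyg} holds, then for all $\ep>0$ and $t\ge0$
\[
\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^\infty}\le C\,\ell^{\frac1{1+\alpha}}(\ep t)^{\frac\alpha{1+\alpha}},
\]
where $C$ depends only on $n$.
\end{Theorem}

Each of these exponents is attained by a single datum, in every dimension.

\begin{Theorem}\label{lower}
Let $0<\alpha\le2$. There is a compactly supported function $g$,
of class $C^{0,\alpha}$ if $\alpha\le1$, $C^{1,\alpha-1}$ if $1<\alpha<2$,
and $C^\infty$ if $\alpha=2$, with the following property.
For every $t\in(0,\frac1{2n}]$ and all sufficiently small $\ep>0$,
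\[
\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^\infty}\ge\frac16\,(\ep t)^{\frac\alpha{1+\alpha}}.
\]
\end{Theorem}

Thus the optimal exponent is $2/3$ for smooth data and $1/2$ for Lipschitz data.

\medskip
Section \ref{sgen} concerns equations of the form
\begin{equation}\label{gen}
u^\ep_t=\tr\big(a(Du^\ep,\ep)D^2u^\ep\big)+F(x,Du^\ep,\ep)\quad\text{in }\R^n\times(0,\infty),
\qquad u^\ep(\cdot,0)=g,
\end{equation}
where $a(p,\ep)$ and $F(x,p,\ep)$ are homogeneous in $(p,\ep)$ of degrees $0$ and $1$
(see (H\ref{sgen}.1) and (H\ref{sgen}.2)).
They include regularizations of anisotropic and forced curvature flows
and of the normalized $p$-Laplace equation.
For $g\in C^{0,\alpha}$, $0<\alpha\le1$, we prove the rate $\ep^{\alpha/(1+\alpha)}$
(Theorem \ref{genthm}).
For the Cauchy problem, and so for periodic data, this improves
the exponents below $\alpha/2$ found in \cite{KL} for the normalized $p$-Laplacian.
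We do not consider boundary value problems,
and we do not know whether Theorem \ref{main} extends to \eqref{gen}.

\section{Level set mean curvature flow}\label{smcf}

We use the following standard facts (see \cite{CGG,ES,GGIS,G}).
Problems \eqref{lsf} and \eqref{reg} have unique bounded viscosity solutions.
The solution operators preserve order and commute with the addition of constants,
so they are contractions in $L^\infty$. Moreover $u^\ep\to u$ locally uniformly as $\ep\to0$.

Mollification does not increase $K$. By the contraction property,
it is therefore enough to prove Theorem \ref{main} under the hypothesis
\begin{itemize}
\item[(H\ref{smcf}.1)] $g$ is smooth, all its derivatives are bounded,
and $-KI\le D^2g\le KI$ with $K>0$.
\end{itemize}
Then $|Du^\ep|\le\|Du^\ep(\cdot,0)\|_{L^\infty}$, so \eqref{reg} is uniformly parabolic for fixed $\ep$.
The solution is smooth, and its derivatives are bounded on each strip $\R^n\times[0,T]$,
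locally uniformly in $\ep>0$ (see \cite{ES,LSU}).
The difference quotients of $u^\ep$ in $\ep$ solve linear equations whose coefficients
and right-hand sides have the same properties.
Hence $u^\ep$ is continuously differentiable in $\ep>0$,
and $u^\ep_\ep$ is bounded on strips together with its derivatives.
These bounds, which depend on $\ep$, serve only to justify the computations.

\subsection{The graphical flow}
Fix $\ep>0$ and set
\[
f:=\frac{u^\ep}\ep,\qquad \rho:=\sqrt{|Du^\ep|^2+\ep^2},\qquad \nu:=\frac\ep\rho,\qquad
a^{ij}:=\delta_{ij}-\frac{u^\ep_{x_i}u^\ep_{x_j}}{\rho^2}.
\]
Let $M_t$ be the graph of $f(\cdot,t)$, with position vector $X=(x,f)$
and unit normal $N=\nu(-Df,1)$.
We identify functions on $M_t$ with functions of $x$,
and write $\nabla$ for the covariant derivative on $M_t$.
The matrix $(a^{ij})$ is the inverse of the induced metric, so that
$\la\nabla\varphi,\nabla\psi\ra=a^{ij}\varphi_{x_i}\psi_{x_j}$, with summation over repeated indices.
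Since $f$ is the height function, $|\nabla f|\le1$.
The Weingarten map $A=(h_{ij})$ is defined, in an orthonormal frame, by $\nabla_iN=h_{ij}e_j$.
Its eigenvalues are denoted by $\lambda_1,\dots,\lambda_n$.

Equation \eqref{reg} says that $M_t$ moves by mean curvature.
Let $\square:=\partial_t-\Delta_{M_t}$, where the time derivative is taken along normal trajectories.
We recall from \cite{H,EH} that
\begin{equation}\label{evol}
\square X=0,\qquad \square N=|A|^2N,\qquad \square A=|A|^2A .
\end{equation}
By the first identity and the chain rule, for a function $\varphi(x,t)$ we have
\begin{equation}\label{box}
\square\varphi=\varphi_t-a^{ij}\varphi_{x_ix_j}.
\end{equation}
The second identity gives $\square\nu=|A|^2\nu$, that is,
\begin{equation}\label{lognu}
\square\log\nu=|A|^2+|B|^2,\qquad\text{where }B:=\nabla\log\nu .
\end{equation}
Finally, define
\[
\mu(x,t):=\sup_{y\ne x}\frac{2\,|\la X(x,t)-X(y,t),N(x,t)\ra|}{|X(x,t)-X(y,t)|^2},
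\qquad Q:=\frac\mu\nu .
\]

\begin{Lemma}\label{Qlem}
The function $Q$ is bounded and continuous on each strip $\R^n\times[0,T]$. Moreover:
\begin{itemize}
\item[(i)] $\mu\ge\max_i|\lambda_i|$, and where the inequality is strict
the supremum defining $\mu$ is attained;
\item[(ii)] $|B|\le Q$;
\item[(iii)] $Q(\cdot,0)\le K/\ep$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $\la X(y)-X(x),N(x)\ra=\nu(x)\big(f(y)-f(x)-Df(x)\cdot(y-x)\big)$.
Writing $y=x+se$ and using Taylor's formula, we get
\begin{equation}\label{Qform}
Q(x,t)=\sup_{s\ge0,\ |e|=1}
\frac{\big|2\int_0^1(1-\theta)\,D^2f(x+\theta se,t)e\cdot e\,d\theta\big|}
{1+\big(\int_0^1Df(x+\theta se,t)\cdot e\,d\theta\big)^2}.
\end{equation}
On a strip, these quotients are bounded and Lipschitz in $(x,t)$, uniformly in $(s,e)$.
This proves the first assertion, and (iii) follows from \eqref{Qform} as well.
The quotients are continuous in $(s,e)$ and at most $2/(\nu s)$,
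so the supremum in \eqref{Qform} is attained.
For $s=0$ their maximum over $e$ is $\max_i|\lambda_i|/\nu$, which gives (i).
Lastly $\nabla\nu=A\nabla f$, so $|\nabla\nu|\le\max_i|\lambda_i|\le\mu$, and (ii) follows.
\end{proof}

The next proposition is a two-sided form of the inequality of Brendle \cite{B}.
We give a full proof, since we need it without mean convexity,
and also at points where $\mu=\max_i|\lambda_i|$.

\begin{Proposition}\label{twopoint}
Let $t_1>0$ and $\mu(x_1,t_1)>0$.
Let $\Phi$ be of class $C^2$ in $x$ and $C^1$ in $t$ on a neighbourhood of $(x_1,t_1)$ in $\{t\le t_1\}$.
Suppose that $\Phi\ge\mu$ there, with equality at $(x_1,t_1)$. Then
\[
\square\log\Phi\le|A|^2\qquad\text{at }(x_1,t_1).
\]
\end{Proposition}

\begin{proof}
The claim is equivalent to
\begin{equation}\label{goal}
\square\Phi-|A|^2\Phi+\frac{|\nabla\Phi|^2}\Phi\le0\qquad\text{at }(x_1,t_1).
\end{equation}
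We parametrize the flow by normal trajectories.
At $(x_1,t_1)$ choose an orthonormal basis $e_1,\dots,e_n$ with $Ae_i=\lambda_ie_i$,
and write $\Phi_i:=\nabla_i\Phi$. In this proof all sums are written explicitly.
By Lemma \ref{Qlem},
\begin{equation}\label{gap}
0\le\Phi-\lambda_i\le2\Phi,\qquad i=1,\dots,n.
\end{equation}
Replacing $(N,A)$ by $(-N,-A)$ changes neither $\mu$ nor \eqref{evol} and \eqref{gap}.
Hence, by Lemma \ref{Qlem}(i), we may assume that one of the following two cases occurs.

\smallskip
\textbf{Case I: The supremum is attained at a point $y_1\ne x_1$.}
More precisely, set $Y:=X(x,t)-X(y,t)$ and assume that the nonnegative function
\[
Z(x,y,t):=\tfrac12\Phi(x,t)|Y|^2-\la Y,N(x,t)\ra
\]
vanishes at $(x_1,y_1,t_1)$. We evaluate everything at this point,
and put $d:=|Y|$ and $Y_i:=\la Y,e_i\ra$.

The derivative of $Z$ in $y$ along a tangent vector $e'$ is $\la e',N-\Phi Y\ra$, and it vanishes.
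Since $\Phi=2\la Y,N\ra/d^2$, we have $N-\Phi Y=RN$, where $R$ is the reflection in the hyperplane $Y^\perp$.
Thus $Re_1,\dots,Re_n$ is an orthonormal basis of the tangent space at $y_1$.
We use normal coordinates $(x^i)$ and $(y^i)$ on $M_{t_1}$ associated with the bases $(e_i)$ and $(Re_i)$.
The vanishing of $\partial Z/\partial x^i$ reads
\begin{equation}\label{first}
\tfrac12d^2\,\Phi_i=-(\Phi-\lambda_i)Y_i .
\end{equation}
By \eqref{evol}, $(\partial_t-\Delta_x-\Delta_y)Y=0$, and therefore
\begin{align*}
(\partial_t-\Delta_x-\Delta_y)\big(\tfrac12\Phi|Y|^2\big)
&=\tfrac12d^2\,\square\Phi-2n\Phi-2\sum_i\Phi_iY_i,\\
(\partial_t-\Delta_x-\Delta_y)\la Y,N\ra&=\tfrac12d^2|A|^2\Phi-2\sum_i\lambda_i .
\end{align*}
For the mixed derivatives we use $\la Re_i,Y\ra=-Y_i$ and \eqref{first}:
\[
\frac{\partial^2Z}{\partial x^i\partial y^i}
=\big\la Re_i,(\lambda_i-\Phi)e_i-\Phi_iY\big\ra
=-(\Phi-\lambda_i)\Big(1-\frac{2Y_i^2}{d^2}\Big)+\Phi_iY_i=-(\Phi-\lambda_i).
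\]
As $Z$ has a minimum relative to $\{t\le t_1\}$, these three identities give
\[
0\ge\partial_tZ-\sum_i\Big(\frac\partial{\partial x^i}+\frac\partial{\partial y^i}\Big)^2Z
=\tfrac12d^2\big(\square\Phi-|A|^2\Phi\big)-2\sum_i\Phi_iY_i .
\]
By \eqref{first} and \eqref{gap}, $\Phi_iY_i\le0$ and
\[
\tfrac12d^2\,\Phi_i^2=-(\Phi-\lambda_i)\Phi_iY_i\le-2\Phi\,\Phi_iY_i .
\]
Summing over $i$, we obtain \eqref{goal}.

\smallskip
\textbf{Case II: $\Phi=\mu=\lambda_1$ at $(x_1,t_1)$.}
Let $c(s)$ be the geodesic of $M_{t_1}$ with $c(0)=X(x_1,t_1)$ and $c'(0)=e_1$.
From $c''=-\la Ac',c'\ra N$ we find
\[
2\la c(0)-c(s),N(x_1,t_1)\ra=\lambda_1s^2+\tfrac13\nabla_1h_{11}\,s^3+O(s^4),\qquad
|c(0)-c(s)|^2=s^2+O(s^4).
\]
The first quantity is at most $\lambda_1$ times the second, for both signs of $s$.
Hence $\nabla_1h_{11}=0$.

The symmetric operator $E:=\Phi I-A$ is nonnegative near $(x_1,t_1)$ for $t\le t_1$,
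and $Ee_1=0$ at $(x_1,t_1)$.
Choose a time-independent vector field $V$ such that, at this point,
\[
V=e_1,\qquad\nabla_1V=\xi:=\frac{\nabla\Phi}{2\Phi},\qquad\nabla_jV=0\quad\text{for }j\ge2 .
\]
Then $\la EV,V\ra$ has a minimum there, equal to zero.
Its gradient vanishes, so $\Phi_j=\nabla_jh_{11}$ for all $j$. In particular $\Phi_1=0$.
By the Codazzi equations $\nabla_1h_{1j}=\Phi_j$, and thus $(\nabla_1E)e_1=-\nabla\Phi$.
In $\square\la EV,V\ra$ all terms containing $EV$ vanish,
including the one with the time derivative of the metric. Using \eqref{evol} and \eqref{gap},
\begin{align*}
0\ge\square\la EV,V\ra
&=\la(\square E)e_1,e_1\ra-4\la(\nabla_1E)e_1,\xi\ra-2\la E\xi,\xi\ra\\
&\ge\square\Phi-|A|^2\Phi+4\la\nabla\Phi,\xi\ra-4\Phi|\xi|^2 .
\end{align*}
By the choice of $\xi$, this is \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The linearization of \eqref{reg} at $u^\ep$ is
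\[
L^\ep v:=v_t-a^{ij}v_{x_ix_j}-b\cdot Dv,\qquad
b:=-\frac{2D^2u^\ep Du^\ep}{\rho^2}+\frac{2(D^2u^\ep Du^\ep\cdot Du^\ep)\,Du^\ep}{\rho^4}.
\]
Both its drift and the equation for $u^\ep_\ep$ can be expressed through $B$.

\begin{Lemma}\label{lin}
We have $L^\ep v=\square v-2\la B,\nabla v\ra$, and $L^\ep u^\ep_\ep=-2\la B,\nabla f\ra$.
\end{Lemma}

\begin{proof}
Since $D\log\nu=-D^2u^\ep Du^\ep/\rho^2$, we have $b_i=2a^{ij}(\log\nu)_{x_j}$.
Together with \eqref{box}, this gives the first formula. Differentiating \eqref{reg} in $\ep$ yields
\[
L^\ep u^\ep_\ep=\frac{2\ep\,D^2u^\ep Du^\ep\cdot Du^\ep}{\rho^4}.
\]
The right-hand side equals $-2\la B,\nabla f\ra$, because $a^{ij}f_{x_j}=\ep u^\ep_{x_i}/\rho^2$.
\end{proof}

\noindent\textbf{Adjoint method.}
Given $x_0\in\R^n$ and $t_0>0$, let $\sigma^\ep(x,t):=\Gamma(x_0,t_0;x,t)$,
where $\Gamma$ is the fundamental solution of $L^\ep$. It solves
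\begin{equation}\label{adj}
\left\{\begin{aligned}
-\sigma^\ep_t-(a^{ij}\sigma^\ep)_{x_ix_j}+\operatorname{div}(b\,\sigma^\ep)&=0
&&\text{in }\R^n\times(0,t_0),\\
\sigma^\ep&=\delta_{x_0}&&\text{on }\R^n\times\{t_0\}.
\end{aligned}\right.
\end{equation}

\begin{Lemma}[Properties of $\sigma^\ep$]\label{sigma}
\leavevmode
\begin{itemize}
\item[(i)] $\sigma^\ep\ge0$, and $\int_{\R^n}\sigma^\ep(x,t)\,dx=1$ for $0\le t<t_0$.
\item[(ii)] If $v$, $v_t$, $Dv$ and $D^2v$ are bounded and continuous on $\R^n\times[0,t_0]$, then
\[
v(x_0,t_0)=\int_{\R^n}v(x,0)\,\sigma^\ep(x,0)\,dx+\int_0^{t_0}\!\!\int_{\R^n}(L^\ep v)\,\sigma^\ep\,dx\,dt .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
The operator $L^\ep$ is uniformly parabolic, and its coefficients are bounded with all their derivatives.
Hence $\Gamma$ exists, is nonnegative, solves the adjoint equation in $(x,t)$,
and has Gaussian decay together with its gradient \cite[Chapters 1 and 2]{F}.
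Testing \eqref{adj} with $v$ gives (ii), and $v\equiv1$ gives the total mass.
\end{proof}

We come to the main estimate. For $k>0$ and $s\ge0$, set
\[
\Psi_k(s):=\frac{ks^4}{(s+k)(s+2k)}.
\]

\begin{Lemma}\label{key}
For every $k>0$,
\[
\int_0^{t_0}\!\!\int_{\R^n}\Psi_k(|B|)\,\sigma^\ep\,dx\,dt\le\frac K\ep .
\]
\end{Lemma}

\begin{proof}
Let $G(s):=s-k\log(1+s/k)$ for $s\ge0$. Then $0\le G(s)\le s$ and
\[
G'(s)=\frac s{s+k},\qquad G''(s)=\frac k{(s+k)^2}.
\]
In particular, $G$ is an increasing diffeomorphism of $(0,\infty)$.

\smallskip
\textbf{Step I: A differential inequality for $G(Q)$.}
Let $0<t_1\le t_0$, and let $\varphi$ be of class $C^2$ in $x$ and $C^1$ in $t$.
Suppose that $\varphi\ge G(Q)$ for $t\le t_1$, with equality at $(x_1,t_1)$. We claim that
\begin{equation}\label{visc}
L^\ep\varphi\le-\Psi_k(|B|)\qquad\text{at }(x_1,t_1).
\end{equation}
If $Q(x_1,t_1)=0$, then $\varphi$ has a minimum at this point, so $L^\ep\varphi\le0$.
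Also $B=0$ there by Lemma \ref{Qlem}(ii), and \eqref{visc} holds.

Suppose that $Q(x_1,t_1)>0$. Near $(x_1,t_1)$ we can write $\varphi=G(e^q)$, with $q$ as regular as $\varphi$.
The function $\Phi:=\nu e^q$ satisfies the assumptions of Proposition \ref{twopoint}.
Subtracting \eqref{lognu} from the conclusion of that proposition, we get $\square q\le-|B|^2$ at $(x_1,t_1)$.
By Lemma \ref{lin},
\[
L^\ep q\le-|B|^2-2\la B,\nabla q\ra .
\]
At $(x_1,t_1)$, where $e^q=Q$, put
\[
c_1:=QG'(Q)=\frac{Q^2}{Q+k},\qquad c_2:=Q^2G''(Q)=\frac{kQ^2}{(Q+k)^2}.
\]
The chain rule gives
\begin{align*}
L^\ep\varphi=c_1L^\ep q-(c_1+c_2)|\nabla q|^2
&\le-c_1|B+\nabla q|^2-c_2|\nabla q|^2\\
&\le-\frac{c_1c_2}{c_1+c_2}\,|B|^2=-\frac{kQ^2}{(Q+k)(Q+2k)}\,|B|^2 .
\end{align*}
The last fraction increases with $Q$, and $Q\ge|B|$. This proves \eqref{visc}.

\smallskip
\textbf{Step II: Integration.}
The function $\Psi_k(|B|)$ is bounded and Lipschitz on $\R^n\times[0,t_0]$. Hence
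\[
L^\ep w=\Psi_k(|B|),\qquad w(\cdot,0)=0,
\]
has a classical solution with the regularity required in Lemma \ref{sigma}(ii),
and the integral to be estimated equals $w(x_0,t_0)$. Since $G\ge0$, it suffices to show that
\begin{equation}\label{Gw}
G(Q)+w\le K/\ep\qquad\text{on }\R^n\times[0,t_0].
\end{equation}
Let $\chi:=\sqrt{1+|x|^2}+C_0t$, with $C_0>0$ so large that $L^\ep\chi\ge1$.
If \eqref{Gw} fails, then for small $\delta>0$ the continuous function $G(Q)+w-\delta\chi$
attains a maximum $m>K/\ep$ at some point $(x_1,t_1)$.
By Lemma \ref{Qlem}(iii), $t_1>0$. Step I then applies to $\varphi:=m-w+\delta\chi$.
But $L^\ep\varphi\ge\delta-\Psi_k(|B|)$, which contradicts \eqref{visc}.
\end{proof}

\begin{Lemma}\label{deps}
For all $x_0\in\R^n$ and $t_0>0$,
\[
|u^\ep_\ep(x_0,t_0)|\le4K^{1/3}t_0^{2/3}\ep^{-1/3}.
\]
\end{Lemma}

\begin{proof}
For $r\ge0$ we have
\[
r^4-(r-1)(r+1)(r+2)=\Big(r^2-\frac r2-\frac54\Big)^2+\frac14\Big(r-\frac12\Big)^2+\frac38>0 .
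\]
With $r=s/k$, this shows that $s\le k+k^{-2}\Psi_k(s)$ for all $s\ge0$.
Now $u^\ep_\ep(\cdot,0)=0$, and $|L^\ep u^\ep_\ep|\le2|B|$ by Lemma \ref{lin}.
Thus Lemmas \ref{sigma} and \ref{key} give
\[
|u^\ep_\ep(x_0,t_0)|\le2\int_0^{t_0}\!\!\int_{\R^n}|B|\,\sigma^\ep\,dx\,dt\le2kt_0+\frac{2K}{\ep k^2}.
\]
It remains to choose $k=(K/(\ep t_0))^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Integrating the bound of Lemma \ref{deps}, we obtain for $0<\ep'<\ep$
\[
|u^\ep(x,t)-u^{\ep'}(x,t)|\le6K^{1/3}t^{2/3}\big(\ep^{2/3}-(\ep')^{2/3}\big).
\]
The theorem follows as $\ep'\to0$.
\end{proof}

\section{Rough data and lower bounds}\label{srough}

The upper bound for rough data comes from Theorem \ref{main} by interpolation.

\begin{proof}[Proof of Theorem \ref{rough}]
We may assume $t>0$. Let $\kappa$ be a smooth even probability density supported in the unit ball.
Set $\kappa_r(y):=r^{-n}\kappa(y/r)$ and $g_r:=\kappa_r*g$.
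The kernel $D^2\kappa_r$ is even and has integral zero, so
\begin{align*}
g_r(x)-g(x)&=\frac12\int_{\R^n}\big(g(x+y)-2g(x)+g(x-y)\big)\,\kappa_r(y)\,dy,\\
D^2g_r(x)&=\frac12\int_{\R^n}\big(g(x+y)-2g(x)+g(x-y)\big)\,D^2\kappa_r(y)\,dy .
\end{align*}
Hence $|g_r-g|\le\ell r^\alpha/2$ and $|D^2g_r|\le C\ell r^{\alpha-2}$, with $C=C(n)$.
The contraction property and Theorem \ref{main} give
\[
\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^\infty}\le\ell r^\alpha+6\,(C\ell r^{\alpha-2})^{1/3}(\ep t)^{2/3}.
\]
We conclude by taking $r=(\ep t/\ell)^{1/(1+\alpha)}$.
\end{proof}

For the lower bound we use a datum with a ridge along a sphere.
The level set flow keeps the height of the ridge until the sphere disappears.
The regularized flow, as we shall see, removes from the top of its cross-section
an area of order $\ep$ per unit time.

\begin{proof}[Proof of Theorem \ref{lower}]
\textbf{Step I: The datum.}
Choose $\zeta\in C_c^\infty((-\frac12,\frac12))$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Set
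\[
\gamma(s):=\zeta(s)(1-|s|^\alpha),\qquad g(x):=\gamma(|x|-2).
\]
This function has the stated regularity.
Since $|x|^2+2(n-1)\tau$ solves the level set equation, which is invariant
under continuous relabelling of the level sets \cite{ES},
\[
u(x,\tau)=\gamma\big(\sqrt{|x|^2+2(n-1)\tau}-2\big).
\]
Fix $t\in(0,\frac1{2n}]$. For $0\le\tau\le t$, the function $u(\cdot,\tau)$ has maximum $1$
and vanishes outside $\{1<|x|<3\}$.

Let $\delta:=\frac16(\ep t)^{\alpha/(1+\alpha)}$, and note that $\delta\to0$ and $\ep/\delta\to0$ as $\ep\to0$.
We suppose that $\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^\infty}\le\delta$,
and derive a contradiction for small $\ep$.

Take a smooth radial function $\tilde g$ with bounded derivatives and $g\le\tilde g\le g+\delta$.
Let $v$ be the solution of \eqref{reg} with datum $\tilde g$.
It is smooth and radial, and $u^\ep\le v\le u^\ep+\delta$. In the variable $r=|x|$ it satisfies
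\begin{equation}\label{radial}
v_\tau=\ep\Big(\arctan\frac{v_r}\ep\Big)_r+\frac{n-1}r\,v_r .
\end{equation}
If $\ep$ is small, then for all $0\le\tau\le t$
\begin{equation}\label{cross}
v(r,\tau)\le1-2\delta\quad\text{for }r\notin(1,3),\qquad\qquad\max_{1\le r\le3}v(r,\tau)\ge1-\delta .
\end{equation}
Indeed, the first inequality follows from Theorem \ref{rough}.
For the second, $\sup v(\cdot,\tau)$ is nonincreasing in $\tau$,
and it is at least $1-\delta$ at $\tau=t$ by our assumption.

\smallskip
\textbf{Step II: Loss of area.}
Let $\eta$ be a smooth convex function with $\eta=0$ on $(-\infty,1-2\delta]$,
$\eta'=1$ on $[1-\delta,\infty)$, and $\eta''\le2/\delta$. Put
\[
J(\tau):=\int_1^3\eta(v(r,\tau))\,dr\ge0 .
\]
We use \eqref{radial} and integrate by parts. By \eqref{cross} there are no boundary terms, so
\[
J'=-\ep\int_1^3\eta''(v)\,v_r\arctan\frac{v_r}\ep\,dr+(n-1)\int_1^3\frac{\eta(v)}{r^2}\,dr .
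\]
Again by \eqref{cross}, $\eta'(v)$ goes from $0$ to $1$ and back to $0$ on $[1,3]$.
Hence $\int_1^3\eta''(v)|v_r|\,dr\ge2$.
Since $p\arctan(p/\ep)\ge\frac\pi2|p|-\ep$ for all $p\in\R$, for small $\ep$ we get
\[
J'\le-\pi\ep+\frac{4\ep^2}\delta+(n-1)J\le-3\ep+(n-1)J .
\]
As $(n-1)t\le\frac12$ and $3e^{-1/2}>1$, it follows that $(e^{-(n-1)\tau}J)'\le-\ep$ on $[0,t]$.
Therefore $J(0)\ge\ep t$.

On the other hand, $\eta(z)\le(z-1+2\delta)_+$, and $\tilde g\le1-|r-2|^\alpha+\delta$ for $1\le r\le3$. Thus
\[
J(0)\le\int_\R(3\delta-|s|^\alpha)_+\,ds\le2(3\delta)^{1+1/\alpha}=2^{-1/\alpha}\ep t<\ep t,
\]
a contradiction.
\end{proof}

\section{Anisotropic and forced flows}\label{sgen}

We turn to \eqref{gen}. Write $\xi=(p,\ep)\in\R^n\times\R$, and let $|\cdot|$
denote the Euclidean norm of vectors and of matrices. We assume that
\begin{itemize}
\item[(H\ref{sgen}.1)] $a=SS^T$, where $S:\R^{n+1}\setminus\{0\}\to\R^{n\times m}$ is smooth
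and positively homogeneous of degree $0$, and $a(p,\ep)$ is positive definite when $\ep>0$;
\item[(H\ref{sgen}.2)] $F:\R^n\times(\R^{n+1}\setminus\{0\})\to\R$ is smooth,
positively homogeneous of degree $1$ in $\xi$, and bounded with all its derivatives on $\R^n\times\{|\xi|=1\}$.
\end{itemize}
By homogeneity, there are constants $\Lambda_0,\Lambda\ge0$ such that
\begin{equation}\label{const}
|\partial_\ep S|\le\frac{\Lambda_0}{|\xi|},\qquad|\partial_\ep F|\le\Lambda,\qquad|D_xF|\le\Lambda|\xi| .
\end{equation}

\begin{Remark}
Let $\Pi:=\xi\otimes\xi/|\xi|^2$. In the first three examples below,
$S$ consists of the first $n$ rows of the given matrix of size $n+1$.
\begin{itemize}
\item[(i)] The matrix $I-\Pi$ gives \eqref{reg}.
\item[(ii)] For $q>1$, the matrix $I+(\sqrt{q-1}-1)\Pi$ gives the regularized normalized $q$-Laplacian,
with $a=I+(q-2)\,p\otimes p/(|p|^2+\ep^2)$.
\item[(iii)] Let $\beta$ and $\phi$ be smooth, positive and positively homogeneous of degree $1$
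on $\R^{n+1}\setminus\{0\}$, with $D^2\phi(\xi)$ positive definite on $\xi^\perp$.
The matrix $(\beta D^2\phi)^{1/2}=(\beta D^2\phi+\Pi)^{1/2}-\Pi$ is smooth.
It gives an anisotropic curvature flow, with $a=\beta D^2_{pp}\phi$.
\item[(iv)] The choice $F=c(x)|\xi|+W(x)\cdot p$, with $c$ and $W$ bounded together with all their derivatives,
adds a driving force and a drift to any of these equations.
\end{itemize}
\end{Remark}

In this section $u$ is the bounded viscosity solution of \eqref{gen} with $\ep=0$, on any finite time interval.
The facts recalled at the beginning of Section \ref{smcf} remain true:
the solution operators are contractions in $L^\infty$, and $u^\ep\to u$ locally uniformly
(see \cite{GGIS} for comparison and \cite[Chapter 2]{G} for stability).

\begin{Theorem}\label{genthm}
Assume {\rm(H\ref{sgen}.1)} and {\rm(H\ref{sgen}.2)}.
If $g$ is Lipschitz continuous with constant $\ell$, then for all $\ep>0$ and $t\ge0$
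\begin{equation}\label{genest}
\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^\infty}\le6\Lambda_0\big((\ell+\ep)e^{\Lambda t}\,\ep t\big)^{1/2}+\Lambda\ep t .
\end{equation}
If $g\in C^{0,\alpha}$ with $0<\alpha\le1$, then for each $T>0$ there is a constant $C$,
independent of $\ep\in(0,1]$, such that
\[
\|u^\ep-u\|_{L^\infty(\R^n\times[0,T])}\le C\ep^{\frac\alpha{1+\alpha}}.
\]
\end{Theorem}

By Theorem \ref{lower}, these exponents cannot be improved in this class of equations.

As before, to prove \eqref{genest} we may assume that $g$ is smooth with bounded derivatives.
The a priori bound in Lemma \ref{genlem}(i) below makes \eqref{gen} uniformly parabolic for fixed $\ep$,
so $u^\ep$ has the regularity described after (H\ref{smcf}.1).

\smallskip
\noindent\textbf{Adjoint method.}
The linearized operator is now
\[
L^\ep v:=v_t-a^{ij}v_{x_ix_j}-b\cdot Dv,\qquad b:=u^\ep_{x_ix_j}D_pa^{ij}+D_pF,
\]
with coefficients evaluated at $(x,Du^\ep,\ep)$.
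We define $\sigma^\ep$ by \eqref{adj}, and Lemma \ref{sigma} holds without change.
We again write $\rho=\sqrt{|p|^2+\ep^2}$, evaluated at $p=Du^\ep$ where appropriate.

\begin{Lemma}\label{genlem}
The following estimates hold:
\begin{itemize}
\item[(i)] $\rho\le(\ell+\ep)e^{\Lambda t}$;
\item[(ii)] $\displaystyle\int_0^{t_0}\!\!\int_{\R^n}\frac{|D^2u^\ep S|^2}{\rho^2}\,\sigma^\ep\,dx\,dt
\le\frac{2(\ell+\ep)e^{\Lambda t_0}}\ep$.
\end{itemize}
\end{Lemma}

\begin{proof}
Differentiating \eqref{gen} in $x_j$ gives $L^\ep u^\ep_{x_j}=F_{x_j}$.
Hence, for a smooth function $\Theta(p)$,
\begin{equation}\label{bern}
L^\ep\big(\Theta(Du^\ep)\big)=D\Theta\cdot D_xF-\tr\big((D^2u^\ep S)^TD^2\Theta\,(D^2u^\ep S)\big).
\end{equation}
The convex function $\Theta=\rho$ yields $L^\ep\rho\le\Lambda\rho$, and (i) follows from the maximum principle.

For (ii), take
\[
\Theta(p):=\rho-\ep-\ep\log\frac{\rho+\ep}{2\ep},\qquad\text{so that}\qquad
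D\Theta=\frac p{\rho+\ep},\qquad0\le\Theta\le|p| .
\]
The eigenvalues of $D^2\Theta$ are $1/(\rho+\ep)$ on $p^\perp$
and $\ep/(\rho(\rho+\ep))$ in the direction of $p$. Both are at least $\ep/(2\rho^2)$.
By \eqref{bern}, \eqref{const} and (i),
\[
L^\ep\big(\Theta(Du^\ep)\big)\le\Lambda(\ell+\ep)e^{\Lambda t}-\frac\ep2\,\frac{|D^2u^\ep S|^2}{\rho^2}.
\]
Lemma \ref{sigma}, applied to $v=\Theta(Du^\ep)\ge0$, now gives
\[
\frac\ep2\int_0^{t_0}\!\!\int_{\R^n}\frac{|D^2u^\ep S|^2}{\rho^2}\,\sigma^\ep\,dx\,dt
\le\ell+(\ell+\ep)(e^{\Lambda t_0}-1)\le(\ell+\ep)e^{\Lambda t_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Differentiating \eqref{gen} in $\ep$ and using \eqref{const}, we get
\[
|L^\ep u^\ep_\ep|=\big|2\tr\big((\partial_\ep S)^TD^2u^\ep S\big)+\partial_\ep F\big|
\le2\Lambda_0\frac{|D^2u^\ep S|}\rho+\Lambda .
\]
Lemma \ref{sigma}, the Cauchy--Schwarz inequality and Lemma \ref{genlem}(ii) imply
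\[
|u^\ep_\ep(x_0,t_0)|\le2\Lambda_0\Big(\frac{2(\ell+\ep)e^{\Lambda t_0}\,t_0}\ep\Big)^{1/2}+\Lambda t_0 .
\]
Integration in the parameter over $(0,\ep)$ gives \eqref{genest}, since $4\sqrt2<6$.

If $g\in C^{0,\alpha}$, its mollification $g_r$ satisfies $|g_r-g|\le Cr^\alpha$ and $|Dg_r|\le Cr^{\alpha-1}$.
By the contraction property and \eqref{genest},
\[
\|u^\ep-u\|_{L^\infty(\R^n\times[0,T])}\le C\big(r^\alpha+(\ep r^{\alpha-1})^{1/2}+\ep\big).
\]
The choice $r=\ep^{1/(1+\alpha)}$ completes the proof.
\end{proof}

\end{document}
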